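# Buckling threshold and invagination of large localized spots in the Swift–Hohenberg equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The curvature instability of localized spots in the bistable Swift–Hohenberg equation is analyzed rigorously near the point where the tension of a flat wall vanishes. We construct the spots and obtain the asymptotically exact growth rate of every azimuthal mode. The elliptical mode is the first to become unstable, on a curve $(\nu-\nu_c)^3\propto\eta^2$. We then prove that closed walls of arbitrary shape follow an elastic flow, and that in this flow the elliptical deformation never saturates. The spot loses its convexity in finite time, and its wall either touches itself or becomes arbitrarily long around a region of bounded mean width.

## I. Introduction

Bistable media with a preferred length scale, in hydrodynamics, chemistry, ecology and optics, are commonly described by the Swift–Hohenberg equation [1,2]

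$$\partial_tu=\mathcal N(u)\equiv\eta+\epsilon u-u^3-\nu\nabla^2u-\nabla^4u,\qquad x\in\mathbb R^2. \tag{1}$$

We take $\epsilon>0$ and rescale it to one, so that $\nu$ and $\eta$ stand for $\nu/\epsilon^{1/2}$ and $\eta/\epsilon^{3/2}$. We consider peaks, $\eta<0$. Holes follow from $(u,\eta)\to(-u,-\eta)$.

Bordeu, Clerc, Lefever and Tlidi [3] observed numerically that a circular spot of Eq. (1) turns into an ellipse, then a rod, and finally an invaginated labyrinth. For the angular index $m$ they proposed the growth rate

$$\lambda_m=(\nu-2\beta)(m/r_s)^2-(m/r_s)^4,\qquad \beta=\textstyle\int u_s''^2\big/\int u_s'^2, \tag{2}$$

where $u_s$ is the profile and the radius $r_s$ is treated as a free parameter. This formula is only qualitative; for instance, it does not vanish for translations, $m=1$. The characterization of the subsequent dynamics was left open.

Stationary rods were found numerically in [4], and the transversal instability of flat walls was studied in [5]. The closest earlier work is that of Gomila, Colet, Oppo and San Miguel [6]. Near the modulational instability of a wall they formally derived a velocity law containing $\kappa$, $\kappa_{ss}$ and $\kappa^3$, and predicted large stable droplets. We use their scaling. Related formal laws are known for Swift–Hohenberg stripes [7] and for reaction–diffusion fronts [8]. On the rigorous side, elastic limits have been established for a phase-field model designed to approximate the Willmore flow [9] and for a nonlocal isoperimetric energy [10]. For Swift–Hohenberg equations, small radial spots have been constructed [11], and individual localized states have been validated by computer [12].

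In this work we replace Eq. (2) by a proved formula for large spots (Theorem 1), justify the wall dynamics for arbitrary shapes (Theorem 2), and determine the nonlinear outcome of the instability (Theorem 3). No spectral hypothesis is made: the required properties of the flat wall are proved in the Appendix.

## II. Stability of large localized spots

Below, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2$. Positive constants $C,c_0,c_1$ do not depend on the small parameter $\delta$.

**Proposition 1.** *There are $\nu_c\in(1.01,1.02)$ and an odd solution $U(z)$ of $U''''+\nu_cU''+U^3-U=0$, tending exponentially to $\pm1$ at $\pm\infty$, with $U>1/2$ for $z\ge1$ and with the following properties. Set*

$$L=\partial_z^4+\nu_c\partial_z^2+3U^2-1,\qquad g=2U'''+\nu_cU',\qquad B=\|U'\|^2 .$$

*(a) The tension vanishes: $\langle g,U'\rangle=0$.*

*(b) The kernel of $L$ is spanned by $U'$, and the rest of its spectrum lies above $0.7$.*

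*(c) For all real $k$, $L_k\equiv(\partial_z^2-k^2)^2+\nu_c(\partial_z^2-k^2)+3U^2-1\ge(L+k^4)/40$.*

*(d) If $L\psi=g$ and $\psi\perp U'$, the rigidity $b=1-\langle g,\psi\rangle/B$ satisfies $0.05\le b<1$.*

We unfold this point by

$$\nu=\nu_c+2b\alpha\delta^2,\qquad \eta=-\tfrac12bBp\,\delta^3, \tag{3}$$

with $\alpha\in\mathbb R$ and $p>0$ fixed. Let $R$ be the unique positive root of $pR^3=\alpha R^2+\frac12$.

**Theorem 1.** *For small $\delta>0$, Eq. (1) has a stationary radial spot $u_s=U(r_s-|x|)+O(\delta)$ with $r_s=R/\delta$. For each fixed $m\ge0$, the largest eigenvalue with angular index $m$ is*

$$\lambda_m=b\delta^4\left[\Lambda_m+O(\delta^2)\right],\qquad \Lambda_m=\frac{(m^2-1)(pR^3+1-m^2)}{R^4}, \tag{4}$$

*and the remaining spectrum with that index lies below $-c_1$. Moreover $\lambda_1=0$, and all indices above some $M$ independent of $\delta$ are stable. Hence the spot is spectrally stable if $pR^3<3$. If $pR^3>3$ is not of the form $m^2-1$, the unstable indices are exactly those with $2\le m<\sqrt{pR^3+1}$.*

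In the original parameters, to leading order,

$$\frac b{2r_s^3}+\frac{\nu-\nu_c}{2r_s}=\frac{2|\eta|}B,\qquad \lambda_m=\frac{m^2-1}{r_s^2}\left[\frac{\nu-\nu_c}2-b\,\frac{m^2-3/2}{r_s^2}\right]. \tag{5}$$

The quantity $\alpha^3/p^2=(pR^3-\frac12)^3/(pR^3)^2$ increases with $pR^3$. As $\nu$ grows, the modes $m=2,3,\dots$ therefore become unstable in this order, at

$$(\nu-\nu_c)^3\simeq32\,\frac{(m^2-3/2)^3}{(m^2-1)^2}\,\frac{b\eta^2}{B^2}. \tag{6}$$

For the ellipse, the numerical factor is $500/9$.

Equation (5) differs from Eq. (2) in three ways. The radius is determined, the factors $m^2$ are shifted, and the hyperdiffusion coefficient is $b<1$, because the profile relaxes when the wall bends. The condition $pR^3=m^2-1$ is Lévy's buckling condition for an elastic ring under pressure [13]. The load is proportional to $|\eta|r_s^3$, in line with the observation in [3] that fingering requires $\eta\neq0$.

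### A. Interface equation

Let $\Gamma$ be a smooth embedded closed curve in the slow variable $X=\delta x$. Denote its arclength by $s$, its tangent by $T$, its inward normal by $N$, and its curvature by $\kappa$. Write $X=\Gamma(s)+\delta zN(s)$ and $J=1-\delta\kappa z$. If $\Gamma$ moves with outward velocity $V$ in the slow time $\tau=b\delta^4t$, then

$$\nabla^2=\partial_z^2-\delta\kappa J^{-1}\partial_z+\delta^2(J^{-1}\partial_s)^2,\qquad \partial_t=b\delta^3V\partial_z+b\delta^4\left(D_\tau-\delta zJ^{-1}V_s\partial_s\right).$$

Here $D_\tau\kappa=-V_{ss}-\kappa^2V$ and $[D_\tau,\partial_s]=-\kappa V\partial_s$. We insert

$$\bar u=U+\sum_{j=1}^{10}\delta^ju_j,\qquad V^\delta=\sum_{j=0}^{7}\delta^jV_j$$

in Eq. (1). At order $\delta^j$ we obtain $Lu_j=F_j-bV_{j-3}U'$, the last term being absent for $j<3$. By induction, $F_j$ is a finite sum of polynomials in $\kappa,\kappa_s,\dots$ times functions of $z$, and it tends exponentially to constants independent of $s$ as $z\to\pm\infty$. By Proposition 1(b), there is a unique bounded solution $u_j\perp U'$ whenever the right side is orthogonal to $U'$. For $j\ge3$ this condition determines $V_{j-3}$.

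The problem is invariant under $(\delta,z,u)\to(-\delta,-z,-u)$. Thus $u_j$ has parity $(-1)^{j+1}$ in $z$, the even orders are automatically solvable, and $V_j=0$ for odd $j$.

The first order is solvable by Proposition 1(a) and gives $u_1=\kappa\psi$. The second gives $u_2=2b\alpha\chi+\kappa^2\chi_2(z)$, with $L\chi=-U''$. The third reads

$$Lu_3+\kappa_{ss}(2\psi''+\nu_c\psi-U')+2b\alpha\kappa H_1+\kappa^3H_2+\tfrac12bBp=-bV_0U',$$

where $H_2$ depends only on $z$, and $H_1=\psi''-U'-2\chi'''-\nu_c\chi'+6U\psi\chi$.

We project on $U'$. The coefficient of $\kappa_{ss}$ is $\langle g,\psi\rangle-B=-bB$. The identities $L\chi'=-U'''-6UU'\chi$ and $L(zU')=2g'$ give

$$\langle H_1,U'\rangle=-B-2\langle g,\chi'\rangle=-B-\langle zU',U''\rangle=-B/2 .$$

Hence $V_0=\kappa_{ss}+\gamma\kappa^3+\alpha\kappa-p$, for a constant $\gamma$ determined below.

Let $\zeta=\zeta_0(\delta^{1/2}z)$ be a smooth even cutoff, equal to one for $|z|\le\frac12\delta^{-1/2}$ and to zero for $|z|\ge\delta^{-1/2}$, such that $\tilde\zeta=(1-\zeta^2)^{1/2}$ is smooth. Define

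$$u^\Gamma=\zeta\bar u+(1-\zeta)u_\pm,$$

where $u_\pm=\pm1+O(\delta^3)$ are the homogeneous states, taken inside and outside $\Gamma$ respectively. Let $\mathcal D_\Gamma V$ denote $\partial_tu^\Gamma$ when $\Gamma$ moves with velocity $V$; it is linear in $V$. The residual is $O(\delta^{11})$ pointwise and is supported in an area $O(\delta^{-3/2})$, so

$$\mathcal N(u^\Gamma)=\mathcal D_\Gamma V^\delta[\Gamma]+\rho_\Gamma,\qquad\|\rho_\Gamma\|=O(\delta^{10}). \tag{7}$$

This holds uniformly on compact smooth families of embedded curves. Differentiating $\rho_\Gamma$ along such a family costs at most a factor $\delta^{-1}$.

Since Eq. (1) is variational and translation invariant, $\int\mathcal N(u^\Gamma)\nabla u^\Gamma dx=0$. At leading order this says $\oint V_0N\,ds=0$. Now $N$, $\kappa N=T_s$ and $(\kappa_{ss}+\frac12\kappa^3)N=(\kappa_sN+\frac12\kappa^2T)_s$ all integrate to zero. Therefore $(\gamma-\frac12)\oint\kappa^3N\,ds=0$ for every $\Gamma$. Take the convex curve whose radius of curvature at normal angle $\theta$ is $1+a(\cos2\theta+\cos3\theta)$. For it, the integral has modulus $3\pi a^2+O(a^3)$. Thus $\gamma=\frac12$, and

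$$V_0=\kappa_{ss}+\tfrac12\kappa^3+\alpha\kappa-p. \tag{8}$$

### B. Linearization about a curved wall

Let $\mathcal L=\nabla^4+\nu\nabla^2+3(u^\Gamma)^2-1$, and let $Q$ be its quadratic form. Put $y=s/\delta$ and $\varphi=\zeta\partial_z\bar u$. Every $w\in H^2(\mathbb R^2)$ can be written uniquely as

$$w=f(y)\varphi+v,\qquad\int\zeta vU'\,dz=0\ \text{ for each }y,$$

and $\|f\|\le C\|w\|$.

**Lemma 1.** *For small $\delta$, uniformly on compact smooth families of embedded curves,*

$$Q(w)\ge c_1\left(\|f_{yy}\|^2+\|v\|_{H^2}^2\right)-C\delta^4\|f\|^2. \tag{9}$$

*Proof.* Let $Q_0$ be the form of the flat wall at $\nu_c$, on the cylinder with coordinates $(y,z)$. Fourier series in $y$ and Proposition 1(b,c) give

$$Q_0(fU'+\zeta v)\ge c_0\left(\|f_{yy}\|^2+\|\zeta v\|_{H^2}^2\right). \tag{10}$$

We compare the three parts of $Q(f\varphi+v)$ with their flat counterparts.

Differentiate $\mathcal N(\bar u)=O(\delta^3)$ in $z$ and use $[\partial_z,\nabla^2]=-\delta^2\kappa^2\partial_z+O(\delta^3)$. This gives $\mathcal L\varphi=\delta^2\kappa^2g+O(\delta^3)$, with an exponentially localized remainder. In $\varphi$, $\mathcal L\varphi$ and $J$, the coefficient of $\delta^j$ has parity $(-1)^j$. Together with $\langle g,U'\rangle=0$, this implies

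$$\int\varphi\,\mathcal L\varphi\,J\,dz=O(\delta^4),\qquad\int(2\varphi\nabla^2\varphi+\nu\varphi^2)J^{-1}dz=O(\delta^2).$$

Set $\Xi=\varphi\nabla^2f+2\nabla f\cdot\nabla\varphi$, which equals $\varphi J^{-2}f_{yy}+O(\delta^2)f_y$. Leibniz's rule gives the identity

$$Q(f\varphi)=\int\left[f^2\varphi\mathcal L\varphi+\Xi^2-|\nabla f|^2(2\varphi\nabla^2\varphi+\nu\varphi^2)\right]dx .$$

Since $Q_0(fU')=B\|f_{yy}\|^2$, we find

$$|Q(f\varphi)-Q_0(fU')|\le C\left(\delta\|f_{yy}\|^2+\delta^2\|f_y\|^2+\delta^4\|f\|^2\right).$$

Similarly, the cross term is

$$Q(f\varphi,v)=\int\left[fv\mathcal L\varphi+\Xi\nabla^2v-\nabla^2\varphi\,(v\nabla^2f+2\nabla f\cdot\nabla v)-\nu\nabla f\cdot(\varphi\nabla v-v\nabla\varphi)\right]dx .$$

The first integrand carries a factor $\delta^2$, and all the others contain a derivative of $f$. Hence

$$|Q(f\varphi,v)-Q_0(fU',\zeta v)|\le C\left(\delta^2\|f\|+\delta\|f_y\|+\delta\|f_{yy}\|\right)\|v\|_{H^2}.$$

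Finally, the derivatives of the cutoffs and $J-1$ are $O(\delta^{1/2})$, so

$$Q(v)=Q_0(\zeta v)+Q(\tilde\zeta v)+O(\delta^{1/2})\|v\|_{H^2}^2 .$$

On the support of $\tilde\zeta$ we have $u^\Gamma=\pm1+o(1)$. Since $\nu^2<8$, it follows that $Q(\tilde\zeta v)\ge c_0\|\tilde\zeta v\|_{H^2}^2$.

Add these estimates and use Eq. (10). The errors are absorbed by Young's inequality and $\|f_y\|^2\le\|f\|\|f_{yy}\|$. ∎

### C. Growth rates: proof of Theorem 1

On a circle of radius $r$, $V^\delta$ is the constant $\frac1{2r^3}+\frac\alpha r-p+O(\delta^2)$. Its derivative at $R$ is $\Lambda_0+O(\delta^2)\ne0$, so it vanishes at some $R_\delta=R+O(\delta^2)$. The corresponding function $u^\circ=u^\Gamma$ satisfies $\|\mathcal N(u^\circ)\|=O(\delta^{10})$.

Deform this circle to $r=R_\delta+a\cos m\theta$. At $a=0$ we have $\partial_a\kappa=(m^2-1)R_\delta^{-2}\cos m\theta$. By Eq. (8) and symmetry,

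$$\partial_aV^\delta=\Lambda_m^\delta\cos m\theta,\qquad\Lambda_m^\delta=\frac{m^2-1}{R^2}\left(\alpha+\frac{3/2-m^2}{R^2}\right)+O(\delta^2)=\Lambda_m+O(\delta^2).$$

Put $\Phi_m=\partial_au^\Gamma$. Then $\mathcal D_\Gamma\cos m\theta=b\delta^4\Phi_m$, and $\|\Phi_m\|$ is of order $\delta^{-3/2}$. Since $V^\delta$ vanishes on the circle, differentiation of Eq. (7) gives

$$-\mathcal L\Phi_m=b\delta^4\Lambda_m^\delta\Phi_m+O(\delta^9).$$

The self-adjoint operator $-\mathcal L$, restricted to functions $w(|x|)\cos m\theta$, therefore has spectrum within $O(\delta^{10})$ of $b\delta^4\Lambda_m^\delta$.

In this sector $f=0$ is a single linear condition, and under it Lemma 1 gives $Q(w)\ge c_1\|w\|^2$. By the min–max principle there is just one eigenvalue above $-c_1$. Also $\|f_{yy}\|=(\delta m/R_\delta)^2\|f\|$, so Lemma 1 gives $Q(w)\ge c_0\delta^4\|w\|^2$ for all $m\ge M$, if $M$ is large.

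Because $\Lambda_0\ne0$, the inverse of $\mathcal L$ on radial functions has norm $O(\delta^{-4})$ from $L^2$ to $H^2$. The map

$$w\mapsto\mathcal L^{-1}\left[\mathcal N(u^\circ)-3u^\circ w^2-w^3\right]$$

is thus a contraction of a ball of radius $C\delta^6$ in $H^2$. Its fixed point yields the exact spot $u_s=u^\circ+w$. Replacing $u^\circ$ by $u_s$ moves the spectrum by $O(\delta^6)$, which proves Eq. (4). Translation invariance gives $\lambda_1=0$. ∎

## III. Elliptical deformation and emergence of invaginated structures

We first show that Eq. (8) governs deformations of any size.

**Theorem 2.** *Let $\Gamma(\tau)$, $0\le\tau\le\tau_0$, be smooth embedded closed curves moving with the velocity (8). Let $d(X,\tau)$ be the signed distance to $\Gamma(\tau)$, positive inside. For small $\delta$, every solution of Eq. (1) with $\|u(0)-u^{\Gamma(0)}\|_{H^2}\le\delta^5$ satisfies*

$$\sup_x\left|u(x,t)-U\!\left(d(\delta x,b\delta^4t)/\delta\right)\right|\le C\delta,\qquad0\le t\le\tau_0/(b\delta^4).$$

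*Proof.* We combine a high-order expansion with a spectral inequality, following the strategy of [14,9].

Seek $\Gamma^\delta(\tau)$ as a normal graph over $\Gamma(\tau)$ of height $\sum_{j=2}^{10}\delta^jh_j$, with $h_j(0)=0$. Require its velocity to be $V^\delta[\Gamma^\delta]+O(\delta^{11})$. Each $h_j$ then obeys the linearization of Eq. (8), a linear fourth-order parabolic equation, with a smooth source determined by the earlier terms. It therefore exists and is smooth on $[0,\tau_0]$.

By Eq. (7), $w=u-u^{\Gamma^\delta}$ satisfies

$$\partial_tw=-\mathcal Lw-3u^{\Gamma^\delta}w^2-w^3+\rho,\qquad\|\rho\|=O(\delta^{10}).$$

Lemma 1 shows that $\tilde Q=Q(w)+C\delta^4\|w\|^2\ge0$. Moreover $\|w\|_\infty^2\le C\|w\|_{H^2}^2\le C(\tilde Q+\|w\|^2)$. As long as $\|w\|\le1$, the cubic term in the energy balance is bounded by

$$C\|w\|_\infty\|w\|^2\le\tilde Q+C\|w\|^3 .$$

Consequently

$$\frac d{dt}\|w\|\le C\delta^4\|w\|+C\|w\|^2+C\delta^{10}.$$

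Gronwall's inequality and continuity give $\|w\|\le C\delta^5$ up to $t=\tau_0/(b\delta^4)$. Parabolic smoothing over unit time intervals gives the same bound in $H^2$, hence in $L^\infty$. Finally, $\Gamma^\delta$ and $\Gamma$ are $O(\delta^2)$ apart, which is $O(\delta)$ in the variable $x$. ∎

Let $\ell$ be the length of $\Gamma$, $A$ the enclosed area, and $\mathcal W=\frac12\oint\kappa^2ds$. With $K=\kappa_{ss}+\frac12\kappa^3$, a normal velocity $V$ produces

$$\dot\ell=\oint\kappa V,\qquad\dot A=\oint V,\qquad\dot{\mathcal W}=-\oint KV .$$

Thus Eq. (8) is the gradient flow of

$$F=\mathcal W-\alpha\ell+pA,\qquad\dot F=-\|V\|^2 .$$

Let $F_\circ$ be the energy of the circle of radius $R$. The curve $r=R+a\cos2\theta$ has $F=F_\circ-\frac\pi2R\Lambda_2a^2+O(a^3)$. Beyond the threshold, every sufficiently small elliptical deformation therefore has $F<F_\circ$.

**Theorem 3.** *Let $pR^3>3$, and let $\Gamma(0)$ be any smooth embedded closed curve with $F<F_\circ$. Let $[0,\tau_*)$ be the maximal interval on which the solution of Eq. (8) is smooth and embedded. Then $\Gamma(\tau)$ is nonconvex at some time $\tau<\tau_*$, and one of the following occurs.*

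*(i) $\tau_*<\infty$, and $\Gamma(\tau)$ converges smoothly to a curve that touches itself.*

*(ii) $\tau_*=\infty$, $\ell(\tau)\to\infty$, and $\limsup A/\ell\le\alpha/p$.*

Note that $pR^3>3$ implies $\alpha>0$. The equilibria of Eq. (8) are the buckled rings of elasticity [13], here with free length. The key point is that none of them can stop the deformation.

**Lemma 2.** *Let $\alpha\ge0$. Every noncircular closed equilibrium of Eq. (8) with $\oint\kappa=2\pi$ has $F>F_\circ$. Self-intersections are allowed, $A$ being the signed area.*

*Proof.* Put $k=1/R$, so that $p=\frac12k^3+\alpha k$. Stationarity under dilations gives $\mathcal W+\alpha\ell=2pA$. Hence

$$F=\tfrac34\oint\kappa^2-\tfrac12\alpha\ell,\qquad F_\circ=\tfrac32\pi k-\pi\alpha/k .$$

Integrating $V_0=0$ along the curve gives $\alpha(2\pi-k\ell)=\frac12\oint(k^3-\kappa^3)$. Combining these relations with $\oint\kappa=2\pi$, we obtain

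$$F-F_\circ=\frac1{4k}\oint(k-\kappa)^3ds. \tag{11}$$

The function $q=\kappa-k$ is a nonconstant periodic solution of $q_{ss}+\Pi'(q)=0$, in the convex well

$$\Pi(q)=\tfrac12\left(\alpha+\tfrac32k^2\right)q^2+\tfrac12kq^3+\tfrac18q^4 .$$

Let $h=\frac12q_s^2+\Pi$. For $0<e<h$, let $q_-<0<q_+$ be the roots of $\Pi=e$. Since $\Pi(-q)<\Pi(q)$ for $q>0$, we have $|q_-|>q_+$. The positive function

$$\frac{\Pi'(q)}{q^3}=\frac{\alpha+\frac32k^2}{q^2}+\frac{3k}{2q}+\frac12$$

is therefore larger at $q_+$ than at $q_-$. Over one period,

$$\int q^3ds=2\int_0^h\left[\frac{q_+^3}{\Pi'(q_+)}-\frac{q_-^3}{\Pi'(q_-)}\right]\frac{de}{\sqrt{2(h-e)}}<0 .$$

The curve comprises a whole number of periods, so Eq. (11) is positive. ∎

*Proof of Theorem 3.* While the curve is embedded, $A>0$. The quantity $E=F+2\alpha\ell=\mathcal W+\alpha\ell+pA$ then satisfies

$$\dot E=-\|V\|^2+2\alpha\oint\kappa V\le\alpha^2\oint\kappa^2\le2\alpha^2E. \tag{12}$$

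So $\ell$ and $\mathcal W$ remain bounded on finite intervals, and $\ell\ge2\pi^2/\mathcal W$ remains bounded below.

These bounds control all derivatives of $\kappa$, by the interpolation argument of Dziuk, Kuwert and Schätzle [15]. Indeed, in $\frac d{d\tau}\|\partial_s^j\kappa\|^2$ the leading term is $-2\|\partial_s^{j+2}\kappa\|^2$. Every other term, including those with $\alpha$ and $p$, is a product of $n$ curvature factors carrying $i$ derivatives in total, with $i+n/2-1\le2j+3$. By the Gagliardo–Nirenberg inequality it is bounded by a power less than two of $\|\kappa\|_{H^{j+2}}$, and is absorbed. If $\tau_*<\infty$, the solution thus continues smoothly through $\tau_*$ as an immersed curve. Embeddedness is an open condition, so (i) holds.

Suppose $\tau_*=\infty$ and that $\ell(\tau_n)$ stays bounded for some $\tau_n\to\infty$. Since $F\ge-\alpha\ell$ and $F$ decreases, $\int_0^\infty\|V\|^2d\tau<\infty$. By Eq. (12), there are times in $[\tau_n,\tau_n+1]$ at which $\ell$ and $\mathcal W$ are bounded and $\|V\|\to0$. At these times, Eq. (8) and

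$$\|\kappa^3\|\le C\|\kappa\|^{5/2}\|\kappa\|_{H^2}^{1/2}$$

bound $\kappa$ in $H^2$. After translations, a subsequence converges in $C^3$ to an equilibrium with $\oint\kappa=2\pi$ and $F<F_\circ$. The only circular equilibrium has radius $R$, so this contradicts Lemma 2. Hence $\ell\to\infty$. The inequality $pA\le F(0)+\alpha\ell$ completes (ii).

It remains to show that convexity is lost. Suppose that $\kappa\ge0$ for all $\tau<\tau_*$. A smooth closed curve with $\kappa\ge0$ and $\oint\kappa=2\pi$ is embedded, so we are in case (ii). For $e>0$, integration by parts gives

$$\oint K\frac{\kappa_s^2}{\kappa+e}=\frac13\oint\frac{\kappa_s^4}{(\kappa+e)^2}+\frac12\oint\frac{\kappa^3\kappa_s^2}{\kappa+e}.$$

Young's inequality and $e\to0$ yield $\oint\kappa^2\kappa_s^2\le\frac32\|K\|^2$. Since

$$\|K\|^2=\oint\left(\kappa_{ss}^2-3\kappa^2\kappa_s^2+\tfrac14\kappa^6\right),$$

we get $\oint\kappa^6\le22\|K\|^2$. Interpolating with $\oint|\kappa|=2\pi$ gives $\oint\kappa^2\le C\|K\|^{2/5}$ and $\oint\kappa^3\le C\|K\|^{4/5}$. Therefore

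$$\frac d{d\tau}(\mathcal W+A)=-\|K\|^2-\alpha\oint K\kappa+\frac{p+1}2\oint\kappa^3+2\pi\alpha-p\ell\le C-p\ell .$$

The right side tends to $-\infty$, which is impossible because $\mathcal W+A>0$. ∎

Theorem 2 transfers this scenario to Eq. (1) on every interval $[0,\tau_0]$ with $\tau_0<\tau_*$. Start from a spot beyond the threshold (6), with an arbitrarily small fixed relative elliptical deformation. For small $\delta$, the region $\{u>0\}$ becomes nonconvex at a time of order $r_s^4$. Furthermore, given any $\Theta>1$, one of two things happens for small enough $\delta$. Either two distinct arcs of the wall come within $r_s/\Theta$ of each other, or the wall becomes longer than $\Theta r_s$ while the mean width of the spot stays $O(r_s)$.

## IV. Conclusions

We have determined the radius and the azimuthal growth rates of large spots of Eq. (1). Their curvature instability is the buckling of an elastic ring under the pressure exerted by $\eta$, and it begins with $m=2$ on the curve (6). Beyond this curve the circle is unstable, yet it has the least energy among all closed equilibria of the wall with turning number one. No stationary ellipse can therefore arrest the deformation, and the spot must invaginate. By the shift of $u$ noted in [3], the results also apply to the quadratic–cubic form of the equation.

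The results are asymptotic in $\delta$. They do not cover the particular value $\nu/\sqrt\epsilon\approx1.28$ simulated in [3], nor the evolution after two walls meet. In particular, we do not prove that the labyrinth fills the plane.

## Appendix: The flat wall

We prove Proposition 1 by enclosing the wall near an explicit function. This is the a posteriori principle behind [12], but here only elementary integrals are needed. Throughout, $\nu\in[1.01,1.02]$, all norms are taken on $z>0$, and

$$e_\nu(u)=\int_0^\infty\left[\tfrac12u''^2-\tfrac\nu2u'^2+\tfrac14(u^2-1)^2\right]dz .$$

**1. A norm.** For $w\in H^2$ with $w(0)=0$, let $\|w\|_*^2=\int(w''^2-1.02w'^2+2w^2)$. Odd extension and the Fourier transform give

$$\|w\|\le0.759\|w\|_*,\qquad\|w'\|\le0.744\|w\|_*,\qquad\|w''\|\le1.073\|w\|_* .$$

They also give $w(z)^2\le[G(0)-G(2z)]\|w\|_*^2$, where $G$ is the Green function of $\partial_z^4+1.02\partial_z^2+2$ on the line.

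Let $k_{a,c}$ solve $k''+ak'+ck=0$ with $k(0)=0$ and $k'(0)=1$, and put $\omega=(c-a^2/4)^{1/2}$. Its maximum is $c^{-1/2}\exp(-\frac a{2\omega}\arctan\frac{2\omega}a)$, and successive extrema have ratio $-e^{-\pi a/2\omega}$.

For $c=\sqrt2$ and $a^2=2\sqrt2-1.02$, we have $G(0)=1/(2ac)<0.263$ and $G'=-k_{a,c}/(2a)$ on $z>0$. Thus $2|G'|<0.322$ and $G>-0.117\,G(0)$, so

$$w(z)^2\le\min(0.322z,\,0.3)\,\|w\|_*^2. \tag{A1}$$

**2. An approximate wall.** Let $z_0=1.47$ and $t=z/z_0$. On $[0,z_0]$, set

$$U_0=1.311t-0.387t^3+0.088t^5-0.012t^7,$$

which increases from $0$ to $1$. From now on,

$$q=U_0'(z_0)\approx0.344218,\qquad a=-U_0''(z_0)/q\approx1.433142,\qquad c=\tfrac12(a^2+1.015)\approx1.534449 .$$

For $z>z_0$, set $U_0=1+v_0$ with $v_0=q\,k_{a,c}(z-z_0)$. Then $U_0\in C^2$ and $-0.016<v_0<0.142$. Over the tail,

$$\int v_0^2=\frac{q^2}{2ac},\qquad\int v_0^3=\frac{2q^3}{3c(c+2a^2)},\qquad\int v_0^4=\frac{3q^4}{4ac(4c+3a^2)} .$$

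These equal $0.0269398$, $0.0031405$ and $0.00038928$. Any solution $\phi$ of the same oscillator equation satisfies $\int_{z_0}^\infty\phi'^2=(\phi'^2+c\phi^2)(z_0)/(2a)$. We obtain, to five decimals:

| Integral | on $[0,z_0]$ | on $[z_0,\infty)$ |
|---|---|---|
| $\int U_0'^2$ | 0.72375 | 0.04134 |
| $\int U_0''^2$ | 0.24095 | 0.14834 |
| $\int U_0'''^2$ | 0.29698 | 0.14143 |
| $\frac14\int(U_0^2-1)^2$ | 0.16403 | 0.03018 |

In particular,

$$e_{1.01}(U_0)>0.0024,\qquad e_{1.02}(U_0)<-0.001. \tag{A2}$$

Let $P=3(1-U_0^2)$ on $[0,z_0]$ and $P=0$ beyond. Then $\int Pz<1.301$ and $\frac13\int Pz^3<0.28$.

**3. The residual.** On $[0,z_0]$, define $S=U_0''+1.015U_0+\Omega$, where $\Omega''=U_0^3-U_0$ and $S(0)=S(z_0)=0$. Put $\mu=c^2-2$. For $w(0)=0$, integration by parts gives

$$e_\nu'(U_0)w=\int_0^{z_0}Sw''+[\Omega'(z_0)+cq]\,w(z_0)+\int_{z_0}^\infty(3v_0^2-\mu v_0+v_0^3)w+(\nu-1.015)\int_0^\infty U_0''w .$$

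Expanding the polynomial, $S=t(1-t^2)S_1$ with

$$S_1=0.00320-0.04729t^2+0.09406t^4-0.02531t^6+0.00635t^8-0.00127t^{10}+0.00021t^{12},$$

up to an error below $10^{-4}$. Hence $|S_1|\le0.005+0.03t^4$ and $\|S\|<0.004$.

Also $\Omega'(z_0)\approx-0.52799$ and $cq\approx0.52818$, so the bracket is below $0.0003$ in modulus. The tail moments give $\|3v_0^2-\mu v_0\|<0.0145$ and $\|v_0^3\|<0.0029$. Finally, $|\nu-1.015|\,\|U_0''\|<0.0032$. Altogether,

$$|e_\nu'(U_0)w|\le0.021\|w\|_*. \tag{A3}$$

**4. Existence.** Let $u=U_0+w$ with $\|w\|_*\le0.05$. By Eq. (A1), $|w|\le0.0275$, and therefore

$$3u^2-1\ge1.74-P. \tag{A4}$$

The second variation of $e_\nu$ on this ball is at least

$$(1-0.322\cdot1.301-0.26\cdot0.759^2)\|\cdot\|_*^2\ge0.43\|\cdot\|_*^2 .$$

So $e_\nu$ has a unique minimizer in the ball. By Eq. (A3) it satisfies $\|w\|_*\le0.021/0.43<0.05$, and is interior.

The minimum is continuous in $\nu$, and by convexity it lies between $e_\nu(U_0)-0.0011$ and $e_\nu(U_0)$. By Eq. (A2) it vanishes at some $\nu_c\in(1.01,1.02)$. Call the corresponding minimizer $U=U_0+w_0$.

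The natural boundary condition is $U''(0)=0$, so the odd extension of $U$ solves the wall equation. It converges exponentially because $\pm1$ are hyperbolic equilibria. The bounds on $w_0$ give $U>1/2$ for $z\ge1$. They also give $U'(0)>0.8$, since $w_0'(0)^2\le2\|w_0'\|\|w_0''\|$.

Stationarity under dilations yields $e_{\nu_c}(U)=2\|U''\|^2-\nu_c\|U'\|^2$. As this vanishes, (a) follows.

**5. Spectrum.** Put $Y=\partial_z^2+\nu_c/2$, so that $g=2YU'$ and $L_k=L-2k^2Y+k^4$. Write $\mathfrak q(w)=\langle Lw,w\rangle$. Odd and even functions can be treated separately, on the half-line.

For odd $w$, Step 4 gives $\mathfrak q(w)\ge0.74\|w\|^2$.

For even $w$, let $v=w-w(0)U'/U'(0)$. Then $v(0)=v'(0)=0$, and variation of constants gives $v(z)^2\le\frac13z^3\|Yv\|^2$. By Eq. (A4),

$$\mathfrak q(w)=\mathfrak q(v)=\|Yv\|^2+\int\left(3U^2-1-\tfrac14\nu_c^2\right)v^2\ge0.72\|Yv\|^2+1.47\|v\|^2. \tag{A5}$$

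This proves (b).

Next, the table gives

$$\|YU_0'\|^2=\|U_0'''\|^2-\nu_c\|U_0''\|^2+\tfrac14\nu_c^2\|U_0'\|^2<0.241 .$$

We also have $\|w_0'\|\le0.0372$, whence $\|U'\|^2>0.701$. By (a),

$$\langle YU',w\rangle=\langle U',Yv\rangle=\langle YU_0',v\rangle+\langle w_0',Yv\rangle .$$

The Cauchy–Schwarz inequality and Eq. (A5) now give

$$4\langle YU',w\rangle^2\le4\left(\frac{0.241}{1.47}+\frac{0.0372^2}{0.72}\right)\mathfrak q(w)\le0.95\,\|U'\|^2\mathfrak q(w). \tag{A6}$$

Taking $w=\psi$ shows that $\langle g,\psi\rangle\le0.95B$. This number is positive because $g\neq0$, so (d) holds.

For (c), it suffices to prove

$$\langle Yw,w\rangle\le\sqrt{0.95\,\mathfrak q(w)}\qquad\text{whenever }\|w\|=1. \tag{A7}$$

Indeed, Eq. (A7) implies $L_k\ge(1-\sqrt{0.95})(L+k^4)$. For odd $w$ it follows from $Y\le0.51$ and $\mathfrak q\ge0.74$.

For even $w$, let $\hat U=U'/\|U'\|$. Changing the sign of $w$ if necessary, write $\langle w,\hat U\rangle=\cos\vartheta$ with $0\le\vartheta\le\pi/2$. Put

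$$Z=\max\left(|\langle Y\hat U,w\rangle|,\ \tfrac12\nu_c\sin\vartheta\right).$$

Since $\sin\vartheta\le\|v\|$, Eqs. (A5) and (A6) give $4Z^2\le0.95\,\mathfrak q(w)$. It remains to show $\langle Yw,w\rangle\le2Z$.

If $\vartheta\ge\pi/4$, then $\langle Yw,w\rangle\le\nu_c/2\le2Z$. Otherwise, test the nonnegative operator $\nu_c/2-Y=-\partial_z^2$ on $w-(\cos\vartheta-\sin\vartheta)\hat U$. Using $\langle Y\hat U,\hat U\rangle=0$, we find

$$\langle Yw,w\rangle\le\nu_c\sin^2\vartheta+2(\cos\vartheta-\sin\vartheta)Z\le2Z\cos\vartheta\le2Z .$$

This proves Eq. (A7) and Proposition 1. ∎
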